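# Exponential twisting by one change of gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan, Sheng and Zuo attach a flat bundle to a nilpotent Higgs bundle in characteristic $p$ by gluing local connections with truncated exponentials. We give a shorter, self-contained proof of their theorem. In a coordinate chart, all the local connections are conjugate to one connection with separated variables, and the gluing maps are ratios of the conjugating maps. Integrability and both gluing conditions follow at once. The same normal form shows that the nilpotence bound is necessary, and gives a short proof that the construction is an equivalence of categories.

## 1. The theorem

Let $k$ be a perfect field of characteristic $p>0$. Let $\tilde X$ be a smooth $W_2(k)$-scheme with reduction $X$, and let $F$ be the absolute Frobenius of $X$. Write $\mathcal O=\mathcal O_X$, $\tilde{\mathcal O}=\mathcal O_{\tilde X}$ and $\Omega=\Omega^1_{X/k}$. By flatness, multiplication by $p$ identifies $\mathcal O$ with $p\tilde{\mathcal O}$ and $\Omega$ with $p\,\Omega^1_{\tilde X/W_2(k)}$. Division by $p$ means the inverse of these identifications.

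Fix an open cover $(U_\alpha)$ with a Frobenius lift $\phi_\alpha$ on each member. Thus $\phi_\alpha$ is a ring endomorphism of $\tilde{\mathcal O}|_{U_\alpha}$ with $\phi_\alpha(x)\equiv x^p \pmod p$. Define $\mathcal O$-linear maps $\zeta_\alpha:F^*\Omega\to\Omega$ on $U_\alpha$ and $h_{\alpha\beta}:F^*\Omega\to\mathcal O$ on $U_\alpha\cap U_\beta$ by

$$
\zeta_\alpha(1\otimes d\bar x)=\frac{d\phi_\alpha(x)}p,\qquad
h_{\alpha\beta}(1\otimes d\bar x)=\frac{\phi_\alpha(x)-\phi_\beta(x)}p
\qquad(x\in\tilde{\mathcal O}).
\tag{1}
$$

These are well defined. Each right side is an additive function $\lambda(x)$ satisfying $\lambda(xy)=\bar x^p\lambda(y)+\bar y^p\lambda(x)$. It therefore descends to a derivation of $\mathcal O$ along $F$, which kills $k=k^p$.

A *Higgs sheaf* is an $\mathcal O$-module $E$ with a linear map $\theta:E\to E\otimes\Omega$ whose components $\theta_i$ in local coordinates commute. It is *nilpotent of exponent $\le n$* if every product of $n+1$ components is zero.

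Put $V=F^*E=\mathcal O\otimes_{F,\mathcal O}E$, with its canonical connection $\nabla^{\mathrm{can}}(f\otimes e)=(1\otimes e)\otimes df$. Throughout, $\exp$ is the truncated exponential $\exp(u)=\sum_{m<p}u^m/m!$. Set

$$
\nabla_\alpha=\nabla^{\mathrm{can}}+(1\otimes\zeta_\alpha)\circ F^*\theta,\qquad
G_{\alpha\beta}=\exp\big((1\otimes h_{\alpha\beta})\circ F^*\theta\big).
\tag{2}
$$

**Theorem 1.** *Let $(E,\theta)$ be nilpotent of exponent $\le p-1$. Then:*

* **(a)** *each $\nabla_\alpha$ is integrable;*
* **(b)** *each $G_{\alpha\beta}$ is invertible, and $G_{\beta\gamma}G_{\alpha\beta}=G_{\alpha\gamma}$;*
* **(c)** *$\nabla_\beta\circ G_{\alpha\beta}=(G_{\alpha\beta}\otimes1)\circ\nabla_\alpha$.*

*Hence the pairs $(V|_{U_\alpha},\nabla_\alpha)$ glue along the $G_{\alpha\beta}$ to a module with integrable connection $(H,\nabla)$ on $X$. If $E$ is a vector bundle, then $H$ is a vector bundle of the same rank.*

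For vector bundles and odd $p$, this is the main theorem of [LSZ12] (Theorem 3, together with Proposition 1). In frames $e_\alpha=M_{\alpha\beta}e_\beta$ of $E$, our $G_{\alpha\beta}$ has the matrix $\exp[h_{\alpha\beta}(F^*\theta_\alpha)]\cdot F^*M_{\alpha\beta}$ used there.

## 2. Earlier proofs, and what is new

Ogus and Vologodsky [OV, Theorem 2.8] constructed the inverse Cartier transform from the crystal of Frobenius lifts and the Azumaya property of differential operators. Other approaches use arithmetic differential operators [GLQ], Oyama's topoi (see [Xu]), or the de Rham stack [Te]. These theories prove more than Theorem 1 and need much more machinery.

The elementary construction (2) is that of [LSZ12]. It is identified with the Ogus–Vologodsky functor, up to sign, in [LSZ15], and is recalled in later work such as [La, §8] and [LL, §4.1]. The simplest earlier proof of Theorem 1 that I know is the frame-free version in [LSZ15, §§2.1–2.2]. It has four parts:

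1. The Deligne–Illusie lemma, deduced from [Il, Lemma 5.4]: $\zeta_\alpha-\zeta_\beta=dh_{\alpha\beta}$ on $F^{-1}\Omega$, and $h$ is a cocycle.
2. A computation on triple overlaps, for (b).
3. A gauge computation on double overlaps, for (c).
4. A curvature computation, for (a). The terms $A\wedge A$ and $dA$ are treated separately. For $dA$, one lifts forms to $\tilde X$ and shows that a certain $2$-form is divisible by $p^2$.

**What is new is a proof that replaces these four parts by a single local normal form:**

$$
\nabla_\alpha=g_\alpha^{-1}Dg_\alpha,\qquad G_{\alpha\beta}=g_\beta^{-1}g_\alpha .
$$

Here $D$ is independent of $\alpha$ and is visibly integrable. Each lift is compared with the coordinate chart, so relations among different lifts never have to be checked. Part 1 is not invoked, parts 2 and 3 become the cancellation of $g_\beta$, and part 4 disappears.

The only calculations left are the addition and differentiation rules for $\exp$. The earlier proof also uses both, and §4 shows that both are special cases of the theorem itself. The proof applies unchanged to $p=2$ and to arbitrary $\mathcal O$-modules.

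The ingredients are classical. Writing a lift as $t\mapsto t^p+pa$, and the resulting formulas for $\zeta$ and $h$, go back to Deligne and Illusie [DI, §2]. The connection $D$ is the one attached to the standard lift $t\mapsto t^p$. In the language of [OV], we use that lift as an origin for the torsor of lifts.

## 3. Proof of Theorem 1

Assertions (a)–(c) are local statements about intrinsically defined maps. We may therefore fix étale coordinates $t_1,\dots,t_d$ on $\tilde X$ and write $\theta=\sum_i\theta_i\,dt_i$. Define operators on $V$ by

$$
\partial_i(f\otimes e)=\frac{\partial f}{\partial t_i}\otimes e,\qquad
\Theta_i(f\otimes e)=f\otimes\theta_ie .
$$

These $2d$ operators commute. The $\Theta_i$ are $\mathcal O$-linear, and any product of $p$ of them is zero. Put

$$
D_i=\partial_i+t_i^{p-1}\Theta_i .
$$

For $i\ne j$, each of $\partial_i,t_i,\Theta_i$ commutes with each of $\partial_j,t_j,\Theta_j$. So the $D_i$ commute, which says that the connection $D=\sum_i D_i\,dt_i$ is integrable.

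Write $\phi_\alpha(t_i)=t_i^p+p\,a_{\alpha i}$ with $a_{\alpha i}\in\mathcal O$, and put $u_\alpha=\sum_i a_{\alpha i}\Theta_i$. Taking $x=t_i$ in (1) gives

$$
\zeta_\alpha(1\otimes dt_i)=t_i^{p-1}dt_i+da_{\alpha i},\qquad
h_{\alpha\beta}(1\otimes dt_i)=a_{\alpha i}-a_{\beta i}.
$$

Let $\nabla_{\alpha,j}$ be the $dt_j$-component of $\nabla_\alpha$. Since $[D_j,u_\alpha]=\sum_i(\partial a_{\alpha i}/\partial t_j)\Theta_i$, the definitions (2) now read

$$
\nabla_{\alpha,j}=D_j+[D_j,u_\alpha],\qquad G_{\alpha\beta}=\exp(u_\alpha-u_\beta).
\tag{3}
$$

If $u$ and $v$ are $\mathcal O$-linear combinations of the $\Theta_i$, then so is $u'=[D_j,u]$, and $u,v,u'$ commute. The binomial formula and the Leibniz rule give

$$
\begin{aligned}
\exp(u)\exp(v)&=\exp(u+v)+\sum_{\substack{r,s<p\\ r+s\ge p}}\frac{u^rv^s}{r!\,s!},\\
D_j\exp(u)&=\exp(u)\,(D_j+u')-\frac{u^{p-1}u'}{(p-1)!}.
\end{aligned}
\tag{4}
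$$

In each line the last term vanishes, because each of its monomials has at least $p$ factors $\Theta_i$. Thus $g_\alpha=\exp(u_\alpha)$ has inverse $\exp(-u_\alpha)$, and (3) becomes

$$
\boxed{\ \nabla_{\alpha,j}=g_\alpha^{-1}D_j\,g_\alpha,\qquad G_{\alpha\beta}=g_\beta^{-1}g_\alpha .\ }
\tag{5}
$$

In other words, the maps $g_\alpha$ turn every $\nabla_\alpha$ into the integrable connection $D$ and every $G_{\alpha\beta}$ into the identity. This proves (a), (b) and (c). ∎

The remaining two sections are applications and are not needed for Theorem 1.

## 4. The hypothesis is necessary

In an étale chart, every $a\in\mathcal O^d$ comes from a Frobenius lift with $\phi(t_i)=t_i^p+pa_i$, by the infinitesimal lifting property of étale maps. So the $u_\alpha$ can be arbitrary $\mathcal O$-linear combinations of the $\Theta_i$.

For $(u_\alpha,u_\beta,u_\gamma)=(u+v,v,0)$, the identity in (b) is the addition rule for $\exp$. For $(u_\alpha,u_\beta)=(u,0)$, assertion (c) is the differentiation rule. Thus the two rules used in §3 are instances of the theorem. The second also gives a converse.

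**Proposition 2.** *Let $(E,\theta)$ be any Higgs sheaf, and define $\nabla_\alpha$ and $G_{\alpha\beta}$ by (2). If (c) holds for all pairs of local Frobenius lifts, then $\theta$ is nilpotent of exponent $\le p-1$.*

*Proof.* Formulas (3) and (4) do not use nilpotence. With $u_\alpha=u$ and $u_\beta=0$, they show that (c) forces $u^{p-1}[D_j,u]=0$. Take $u=t_j\Theta_j+\sum_ic_i\Theta_i$ with $c\in\mathbb F_p^d$. Then

$$
\Big(t_j\Theta_j+\sum_ic_i\Theta_i\Big)^{p-1}\Theta_j=0\qquad\text{for all }c\in\mathbb F_p^d .
$$

The left side is a polynomial in $c$ of degree less than $p$, so all its coefficients vanish. For a multi-index $m$ with $|m|=p-1$, the coefficient of $c^m$ is $\frac{(p-1)!}{m!}\Theta^m\Theta_j$, and the scalar factor is a unit. Hence every product of $p$ of the $\Theta_i$ is zero. Since $F$ is faithfully flat, the same holds for the $\theta_i$. ∎

## 5. The construction is an equivalence

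The normal form also shortens the proof that the construction can be inverted. In [LSZ15, §2.3], the main step is the vanishing of a $p$-curvature. It is proved there with four auxiliary connections, following an idea of Mochizuki. After (5), only the following one-variable case of Jacobson's formula is needed.

**Lemma 3.** *Let $t,\partial,N$ be elements of an $\mathbb F_p$-algebra. Suppose that $[\partial,t]=1$, that $N$ commutes with $t$ and $\partial$, and that $N^p=0$. Then*

$$(\partial+t^{p-1}N)^p=\partial^p-N.$$

*Proof.* Work first in the Weyl algebra over the polynomial ring $\mathbb F_p[N]$, where $t^p$ is central and is not a zero divisor. If $[P,t]=1$, then $t^{m+1}P^{m+1}=(tP-m)\,t^mP^m$. Hence

$$
t^pP^p=\prod_{m=0}^{p-1}(tP-m)=(tP)^p-tP .
$$

Apply this to $\partial$ and to $P=\partial+t^{p-1}N$. Since $tP=t\partial+t^pN$ and $t^pN$ is central, we get

$$
t^pP^p=t^p\partial^p+t^{p^2}N^p-t^pN .
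$$

Cancel $t^p$ and map to the given algebra. ∎

We use two classical facts from [Ka, §5].

* The $p$-curvature $\psi(\xi)=\nabla_\xi^p-\nabla_{\xi^p}$ of an integrable connection is an $\mathcal O$-linear operator and is $p$-linear in the vector field $\xi$. In coordinates, its components are the $p$-th powers of the components of $\nabla$.
* Cartier descent [Ka, Theorem 5.1]: the functor $E\mapsto(F^*E,\nabla^{\mathrm{can}})$ is an equivalence from quasi-coherent modules to quasi-coherent modules with integrable connection of $p$-curvature zero. We may use the absolute Frobenius here because $k$ is perfect.

**Theorem 4** (compare [OV, Theorem 2.8] and [LSZ15])**.** *The construction of Theorem 1 is an equivalence between:*

* *quasi-coherent Higgs sheaves that are nilpotent of exponent $\le p-1$;*
* *quasi-coherent modules with integrable connection in which every product of $p$ components of the $p$-curvature is zero.*

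*On $H|_{U_\alpha}=F^*E|_{U_\alpha}$, the $p$-curvature is $-F^*\theta$.*

*Proof.* The construction is functorial and commutes with restriction to open sets. Objects and morphisms glue in both categories. It therefore suffices to treat open sets that have coordinates and lie in some $U_\alpha$. On such a set, $g_\alpha$ identifies our functor with $(E,\theta)\mapsto(F^*E,D)$.

By Cartier descent, an object of the first category amounts to a quasi-coherent module $V$ with pairwise commuting operators $\partial_i,\Theta_i$ such that:

* the $\partial_i$ are the components of a connection, and $\partial_i^p=0$;
* the $\Theta_i$ are $\mathcal O$-linear, and every product of $p$ of them is zero.

For $D_i=\partial_i+t_i^{p-1}\Theta_i$, Lemma 3 gives $D_i^p=-\Theta_i$. So $(V,D)$ lies in the second category. Since $g_\alpha$ commutes with $\Theta_i$, we also get $\nabla_{\alpha,i}^p=-\Theta_i$, which is the last assertion.

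Conversely, given $(V,D)$ in the second category, put

$$
\Theta_i=-D_i^p,\qquad \partial_i=D_i-t_i^{p-1}\Theta_i .
$$

The $\Theta_i$ are $\mathcal O$-linear and commute with all the $D_j$, and every product of $p$ of them is zero. So the $\partial_i$ are the components of a connection and commute with the $\Theta_j$. They commute with each other because the variables are separated, as in §3. Lemma 3 with $N=-\Theta_i$ gives $\partial_i^p=D_i^p+\Theta_i=0$.

The two substitutions are mutually inverse. An $\mathcal O$-linear map intertwines the $D_i$ if and only if it intertwines the $\partial_i$ and the $\Theta_i$. This proves the equivalence. ∎

## References

[DI] P. Deligne and L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987), 247–270.

[GLQ] M. Gros, B. Le Stum and A. Quirós, *A Simpson correspondence in positive characteristic*, Publ. RIMS 46 (2010), 1–35.

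[Il] L. Illusie, *Frobenius et dégénérescence de Hodge*, in Introduction à la théorie de Hodge, Panor. Synthèses 3, Soc. Math. France, 1996, 113–168.

[Ka] N. Katz, *Nilpotent connections and the monodromy theorem: applications of a result of Turrittin*, Publ. Math. IHÉS 39 (1970), 175–232.

[La] A. Langer, *Bogomolov's inequality and Higgs sheaves on normal varieties in positive characteristic*, arXiv:2210.08767.

[LL] Y. H. J. Lam and D. Litt, *$p$-Curvature and non-abelian cohomology*, arXiv:2601.07933.

[LSZ12] G. Lan, M. Sheng and K. Zuo, *An inverse Cartier transform via exponential in positive characteristic*, arXiv:1205.6599.

[LSZ15] G. Lan, M. Sheng and K. Zuo, *Nonabelian Hodge theory in positive characteristic via exponential twisting*, Math. Res. Lett. 22 (2015), 859–879. Section numbers refer to arXiv:1312.0393.

[OV] A. Ogus and V. Vologodsky, *Nonabelian Hodge theory in characteristic $p$*, Publ. Math. IHÉS 106 (2007), 1–138.

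[Te] G. Terentiuk, *Ogus–Vologodsky equivalence via stacks*, arXiv:2604.04317.

[Xu] D. Xu, *Lifting the Cartier transform of Ogus–Vologodsky modulo $p^n$*, arXiv:1705.06241.
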